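# A short proof of the Gabelli–Roitman theorem on finitely stable Mori domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabelli and Roitman proved that a domain is stable and one-dimensional if and only if it is finitely stable and Mori, and that its overrings then have the same properties and are 2-$v$-generated. Their proof rests on Olberding's structure theory of stable domains. We prove the full theorem from the definitions, using only textbook commutative algebra.

## 1. Introduction

Throughout, $R$ is a domain with fraction field $K\ne R$ and integral closure $R'$. An *overring* is a ring between $R$ and $K$. Local rings need not be Noetherian. For $R$-submodules $X,Y$ of $K$ and a maximal ideal $M$ of $R$, put $(X:Y)=\{z\in K: zY\subseteq X\}$ and $X_M=XR_M$. For a nonzero fractional ideal $I$, put
$$E(I)=(I:I),\qquad I^*=(E(I):I),\qquad I_v=(R:(R:I)).$$

The ideal $I$ is *stable* if it is invertible over the ring $E(I)$, that is, $II^*=E(I)$. If $I$ is an invertible fractional ideal of any overring $B$, then $E(I)=B$, so $I$ is stable. The domain $R$ is *stable* if all its nonzero ideals are stable, and *finitely stable* if all its nonzero finitely generated ideals are stable. In each case the same then holds for fractional ideals.

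The domain $R$ is *Mori* if it has the ascending chain condition on ideals $I$ with $I=I_v$. Equivalently, every nonzero ideal $I$ contains a finitely generated ideal $J$ with $(R:J)=(R:I)$. (For one direction, choose $J$ with $J_v$ maximal. For the other, take $I$ to be the union of a chain.) If $J$ can always be chosen with two generators, $R$ is *2-$v$-generated*.

**Theorem.** *The following conditions are equivalent.*

1. *$R$ is stable and one-dimensional.*
2. *$R$ is finitely stable and Mori.*
3. *$R$ is finitely stable and $R'$ is a Dedekind domain.*
4. *$R$ is finitely stable and 2-$v$-generated.*

*If they hold for $R$, they hold for every overring $S\neq K$.*

The field $K$ is excluded only because it has dimension zero.

### Previous work

The theorem is due to Gabelli and Roitman [GR1, Theorem 4.8]. They state it as the equivalence of (1) and (2), with (3), (4) and the assertion on overrings as consequences. Theirs is the only proof of the full statement known to me, and later work such as [BGR, Proposition 3.1] quotes it. It uses the following results of Olberding:

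- the structure of the tower $R\subseteq R_1\subseteq R_2\subseteq\cdots$ of successive endomorphism rings of maximal ideals ([O2, §4], [O3]);
- the two-generator theorem for one-dimensional stable domains with $R'$ finite over $R$ [O1, Proposition 4.5];
- the characterization of one-dimensional local stable rings [O4, Theorem 4.2];
- the local–global theorem and the overring theorem for stable domains [O2, Theorems 3.3 and 5.1].

Earlier, Gabelli and Picozza derived one-dimensionality of *stable* Mori domains from a pullback classification [GP1, Proposition 4.1]. They also proved the analogue of (1)⇔(3) with Clifford regularity in place of finite stability [GP2, Corollary 4.9].

### What is new

The contribution is the proof. It uses none of the results just listed, constructs no tower, and never distinguishes whether $R'$ is finite over $R$. Three short arguments replace the structure theory.

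- A finitely stable Mori domain is one-dimensional by a computation with one two-generated ideal (Proposition 2).
- The ring $R'$ is Dedekind because its maximal ideals can be seen directly to be finitely generated (Proposition 4).
- Over a local finitely stable domain of any dimension, the conductors of the elements of $R'$ form a chain (Lemma 6). This yields 2-$v$-generation.

The auxiliary facts about stability that were already known are credited and proved where they occur.

We use without proof only the following standard material (see [G], [M]):

- the Chinese remainder theorem, and the basic properties of localization, integral extensions and Dedekind domains;
- an invertible ideal of a semilocal domain is principal;
- the localizations of a Prüfer domain at primes are valuation domains;
- a ring whose prime ideals are finitely generated is Noetherian (Cohen's theorem);
- an overring of a Dedekind domain is a Dedekind domain or a field.

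## 2. Finitely stable domains

The following lemma is due to Rush [R, Proposition 2.1] and Olberding [O3, §5].

**Lemma 1.** *Let $R$ be finitely stable.*

(a) *Every overring of $R$ is finitely stable, and $R'$ is Prüfer.*

(b) *If $R$ is local and $J$ is a nonzero finitely generated fractional ideal, then $J=xE(J)$ for some $x\in J$, and $JR'=xR'$.*

(c) *We have $uv\in R+Ru+Rv$ for all $u,v\in R'$. Hence every $R$-module between $R$ and $R'$ is a ring.*

*Proof.* Let $J$ be a nonzero finitely generated fractional ideal and let $A=E(J)$. Write $1=\sum a_iw_i$ with $a_i\in J$ and $w_i\in J^*$. Then $A=\sum w_iJ$ is a finite $R$-module, so $A\subseteq R'$.

(a) A nonzero finitely generated ideal of an overring $S$ has the form $JS$ for such a $J$. It is invertible over the ring $AS$, with inverse $J^*S$. When $S=R'$, we have $AS=R'$.

(b) The ring $A$ is finite over a local ring, so it is semilocal. Thus $J$ is principal over $A\subseteq R'$.

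(c) Membership can be checked locally, so by (a) we may assume that $R$ is local. Take $J=R+Ru+Rv$ and write $J=xA$ by (b). Since $1\in J$, we have $x^{-1}\in A$. Since $x\in R'$ is integral over $A$, we get $x\in A[x^{-1}]=A$. Thus $J=A$ is a ring. ∎

## 3. Dimension, integral closure and stability

**Proposition 2.** *A finitely stable Mori domain $R$ is one-dimensional.*

*Proof.* Let $P$ be a nonzero prime ideal, $0\ne c\in P$ and $s\in R\setminus P$. We show that $s$ is a unit modulo $P$.

Put $I=c^2R_P\cap R$, and choose a finitely generated ideal $J\subseteq I$ with $(R:J)=(R:I)$. Some $t\in R\setminus P$ satisfies $tJ\subseteq c^2R$. Hence $t/c^2\in(R:I)$.

The ideal $L=cR+stR$ is stable, so $L^*L^2=L\subseteq R$. Let $w\in L^*$. From $(st)^2w\in R$ we get $w\in R_P$. Also $c^2w\in R$, so $c^2w\in I$, and therefore $tw\in R$. Thus $tL^*\subseteq R$, and
$$t\in tL^*L\subseteq L=cR+stR.$$
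So $t(1-rs)\in P$ for some $r\in R$, which gives $1-rs\in P$. ∎

The next lemma isolates a finiteness property common to (1) and (2). Its second case is the inclusion $(J_v)^2\subseteq J$ of [GR1, Proposition 4.1].

**Lemma 3.** *Suppose that $R$ is stable, or finitely stable and Mori. Then for every nonzero ideal $I$ there is a finitely generated ideal $J$ with $I^2\subseteq J\subseteq I$.*

*Proof.* In the first case, write $1=\sum a_iw_i$ with $a_i\in I$ and $w_i\in I^*$, and put $J=\sum a_iR$. Then $I^2\subseteq JI^*I^2=JI\subseteq J$.

In the second case, choose a finitely generated $J\subseteq I$ with $(R:J)=(R:I)$. Applying this equality twice to $J^*J^2\subseteq R$ gives $J^*I^2\subseteq R$. Hence $I^2\subseteq JJ^*I^2\subseteq J$. ∎

**Proposition 4.** *Let $R$ be finitely stable and one-dimensional. Suppose that for each maximal ideal $M$ there is a finitely generated ideal $J$ with $M^2\subseteq J\subseteq M$. Then $R'$ is Dedekind.*

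*Proof.* The ring $R'$ is one-dimensional and integrally closed. By Cohen's theorem, it suffices to show that each maximal ideal $N$ of $R'$ is finitely generated. Let $M=N\cap R$, and take $J$ as in the hypothesis.

At most three maximal ideals of $R'$ lie over $M$ (cf. [O3, Proposition 3.3]). Indeed, given four, choose $u,v\in R'$ with residues $(0,1,0,1)$ and $(0,0,1,1)$ at them. By Lemma 1(c), $uv=\alpha+\beta u+\gamma v$ with $\alpha,\beta,\gamma\in R$. The first three residues give $\alpha,\beta,\gamma\in M$, and the fourth then gives $1=0$.

We can therefore choose $e\in N$ lying in no other maximal ideal over $M$. Then $N$ is the only maximal ideal containing the finitely generated ideal $F=JR'+eR'$.

Let $V$ be the localization of $R'$ at $N$. It is a valuation domain by Lemma 1(a), with maximal ideal $\mathfrak n=NV$. For $x\in N$, Lemma 1(c) gives $\alpha\in R$ with
$$x(x-\alpha)\in R\cap N=M.$$
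If $\alpha\in M$, then $x^2\in MV$. If not, $x-\alpha$ is a unit of $V$, and again $x^2\in MV$. In $V$, any product $xy$ is a multiple of $x^2$ or of $y^2$. Hence $\mathfrak n^2\subseteq MV$, and
$$\mathfrak n^4\subseteq M^2V\subseteq FV\subseteq\mathfrak n .$$

If $\mathfrak n=\mathfrak n^2$, this gives $\mathfrak n=FV$, and we put $z=0$. Otherwise choose $z\in N\setminus\mathfrak n^2$; then $\mathfrak n=zV$, because $V$ is a valuation domain. In both cases $N=F+zR'$, since this equality holds at every maximal ideal of $R'$. ∎

The local step of the next proof is a known device; compare [O3, Proposition 3.6].

**Proposition 5.** *If $R$ is finitely stable and $R'$ is Dedekind, then $R$ is stable.*

*Proof.* Let $I$ be a nonzero ideal. Choose a finitely generated ideal $J\subseteq I$ with $JR'=IR'$, and put $A=E(J)\subseteq R'$.

For a maximal ideal $M$, the ideal $J_M$ is invertible over $A_M$, so Lemma 1(b) gives $J_M=xA_M$ for some $x$. Then
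$$A_M\subseteq x^{-1}I_M\subseteq R'_M=(R_M)'.$$
By Lemma 1(c), $x^{-1}I_M$ is a ring containing $A_M$, so $A_MI_M=I_M$. As $M$ was arbitrary, $AI=I$.

Now put $B=IJ^*$. Then $A\subseteq B\subseteq JR'J^*=R'$, so $B$ is a ring by Lemma 1(c). Finally, $I=AI=JB$ is invertible over $B$, with inverse $J^*B$. ∎

## 4. Two generators

For $u\in R'$, define the *conductor* of $u$ to be the nonzero ideal
$$C(u)=\{r\in R: ru\in R\}.$$

**Lemma 6.** *Let $R$ be local and finitely stable, and let $u,v\in R'$. Then:*

(a) $C(u)R'\cap R=C(u)$;

(b) $C(u)\subseteq C(v)$ *or* $C(v)\subseteq C(u)$.

*Proof.* For $0\neq y\in R$, the module $B_y=\{z\in R': yz\in R\}$ is a ring by Lemma 1(c).

(a) Let $b\in C(u)R'\cap R$. Lemma 1(b), applied to a finitely generated subideal of $C(u)$, gives $b\in yR'$ for some nonzero $y\in C(u)$. Both $u$ and $b/y$ lie in $B_y$, so their product does. This says that $bu\in R$.

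(b) Suppose that $a\in C(u)\setminus C(v)$ and $b\in C(v)\setminus C(u)$. By Lemma 1(b), there is $y=\alpha a+\beta b$, with $\alpha,\beta\in R$, such that $a,b\in yR'$. By (a), $y$ lies in neither $C(u)$ nor $C(v)$. So the classes $\bar u,\bar v$ in the $B_y$-module $R'/B_y$ are nonzero.

Put $e=\alpha a/y$, so that $1-e=\beta b/y$. The elements $e$, $eu$ and $(1-e)v$ lie in $B_y$. Thus
$$e\bar u=0,\qquad e\bar v=\bar v .$$
By Lemma 1(c), $e(u+v)\in R+Re+R(u+v)$. Hence $\bar v=r(\bar u+\bar v)$ for some $r\in R$. Multiplying by $e$ gives $\bar v=r\bar v$, and therefore
$$(1-r)\bar v=0=r\bar u .$$
Since $R$ is local, $r$ or $1-r$ is a unit. This is a contradiction. ∎

**Proposition 7.** *If $R$ is finitely stable and $R'$ is Dedekind, then $R$ is 2-$v$-generated.*

*Proof.* Let $I$ be a nonzero proper ideal.

*Local case.* Suppose that $R$ is local. Since $R'$ is Noetherian, Lemma 1(b) gives $a\in I$ with $IR'=aR'$. We show that for **any** such $a$ there is $b\in I$ with $(R:I)=(R:aR+bR)$.

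For each $b\in I$ we have $b/a\in R'$ and
$$(R:aR+bR)=a^{-1}C(b/a).$$
The ideals $C(b/a)$ all contain $a$. By Lemma 6, they form a chain and are determined by their extensions to the Artinian ring $R'/aR'$. So this chain has a least member. Since $(R:I)=\bigcap_{b\in I}(R:aR+bR)$, the corresponding $b$ is as required.

*General case.* We patch the local generators, as in [GR1, §3]. Since $R'$ is Dedekind and integral over $R$, the ring $R$ is one-dimensional and each nonzero element lies in only finitely many maximal ideals. The local case applies to every $R_M$.

Let $M_1,\dots,M_k$ be the maximal ideals containing $I$. For each $i\le k$, choose $a_i\in I$ generating $IR'_{M_i}$, and choose $e_i\in R\setminus M_i$ lying in $M_j$ for all $j\le k$, $j\ne i$. Put $a=\sum e_ia_i\in I$. Then $a/a_i\in e_i+M_iR'_{M_i}$. This is a unit of $R'_{M_i}$, because every maximal ideal of that ring lies over $M_i$. So $a\neq 0$, and $a$ generates $IR'_{M_i}$ for each $i\le k$.

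Extend the list to the list $M_1,\dots,M_n$ of all maximal ideals containing $a$. For each $i\le n$ there is $b_i\in I$ with
$$(R_{M_i}:I)=(R_{M_i}:aR+b_iR).$$
For $i\le k$, use the local case and clear a denominator. For $i>k$, take any $b_i\in I\setminus M_i$.

Choose $f_i\in R\setminus M_i$ lying in $M_j$ for all $j\le n$, $j\neq i$. Each $R_{M_j}$ is one-dimensional, so after replacing $f_i$ by a power we have $f_i\in aR_{M_j}$ for $j\ne i$. Put $b=\sum f_ib_i\in I$. Then $(aR+bR)_{M_i}=(aR+b_iR)_{M_i}$ for all $i$. Consequently
$$(R_M:I)=(R_M:aR+bR)$$
for $M=M_1,\dots,M_n$. For any other maximal ideal $M$, both sides equal $R_M$, because $a\notin M$. Intersecting over all $M$ gives $(R:I)=(R:aR+bR)$. ∎

## 5. Proof of the Theorem

**(1) ⇒ (3).** Apply Lemma 3 and Proposition 4.

**(2) ⇒ (3).** Apply Proposition 2, Lemma 3 and Proposition 4.

**(3) ⇒ (1).** We have $\dim R=\dim R'=1$, and $R$ is stable by Proposition 5.

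**(3) ⇒ (4).** This is Proposition 7.

**(4) ⇒ (2).** Every 2-$v$-generated domain is Mori.

Finally, suppose that $R$ satisfies (3), and let $S\ne K$ be an overring. Then $S$ is finitely stable by Lemma 1(a). Its integral closure is an overring of the Dedekind domain $R'$ and is not a field, so it is Dedekind. Thus $S$ satisfies (3), and hence all four conditions. ∎

## 6. The Archimedean case

The other main result of [GR1] also follows quickly. Recall that $R$ is *Archimedean* if $\bigcap_{n} s^nR=0$ for every nonunit $s$. The squaring argument below is taken from [GR2].

**Corollary 8.** *Let $R$ be Archimedean and finitely stable, with $R'$ local. Then $R$ is one-dimensional. If moreover $R$ is stable, then it is Mori.*

*Proof.* By Lemma 1(a), $R'$ is a valuation domain. Suppose that $P$ is a nonzero nonmaximal prime of $R$. Choose $0\ne c\in P$ and a nonunit $s\in R\setminus P$. By lying over, $s^n\notin cR'$, so $u=c/s^n\in R'$ for every $n$. By Lemma 1(c),
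$$c^2/s^n=s^nu^2\in s^n(R+Ru)\subseteq R.$$
Thus $0\ne c^2\in\bigcap_n s^nR$, a contradiction. The last assertion follows from the Theorem. ∎
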